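# Direct sums of mod $p$ Galois representations and the homology of $\mathrm{GL}(n,\mathbb Z)$ at arbitrary level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that if irreducible mod $p$ Galois representations are attached to arithmetic homology, then so is their direct sum (under the usual parity condition), with the level, nebentype and block weights predicted by Ash, Doud, Pollack and Sinnott. There is no restriction on the conductors, on the number or dimensions of the summands, or on $p$. For the sum of a character and an odd irreducible two-dimensional representation, this removes the squarefree hypothesis from a theorem of Ash and Doud. In that case we also obtain further weights, including all nine of Herzig's weights in the generic tame case.

## 1. Introduction

Let $k=\overline{\mathbb F}_p$ and let $\omega$ be the mod $p$ cyclotomic character. Galois representations are continuous semisimple representations of $G_{\mathbb Q}$ over $k$. Call $\lambda\in\mathbb Z^n$ *restricted* if each entry exceeds the next by an amount in $[0,p-1]$. Let $F(\lambda)$ be the irreducible representation of $\mathrm{GL}_n$ over $k$ of highest weight $\lambda$, and let $|\lambda|$ be the sum of the entries.

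For $N$ prime to $p$, let $\Gamma_0(n,N)\subset \mathrm{SL}_n(\mathbb Z)$ consist of the matrices with first row $\equiv(*,0,\dots,0)\bmod N$. Let $T_{\ell,j}$ be the Hecke operator of $\mathrm{diag}(1,\dots,1,\ell,\dots,\ell)$, with $j$ entries $\ell$, and put
$$h_\ell(X)=\sum_{j=0}^n(-1)^j\ell^{j(j-1)/2}T_{\ell,j}X^j .$$
Let $\epsilon:(\mathbb Z/N)^\times\to k^\times$ be a character. We say that an $n$-dimensional $\rho$, unramified outside $pN$, **has type $(N,\epsilon,\lambda)$ in degree $j$** if $H_j(\Gamma_0(n,N),F(\lambda)\otimes\epsilon)$ contains an eigenclass on which $h_\ell(X)=\det(1-\rho(\mathrm{Frob}_\ell)X)$ for all $\ell\nmid pN$. If no degree is mentioned, some degree is meant.

The conjecture of Ash, Doud, Pollack and Sinnott ([AS], [ADP, Conj. 3.1]), or ADPS conjecture, concerns a $\rho$ embedded in a minimal standard Levi subgroup. It assumes *strict parity*: complex conjugation is conjugate in that subgroup to $\pm\mathrm{diag}(1,-1,1,\dots)$. It predicts that $\rho$ has type $(N(\rho),\epsilon(\rho),\lambda)$, where $N(\rho)$ and $\epsilon(\rho)$ are Serre's conductor and nebentype, and $\lambda$ is prescribed modulo $p-1$ by the restriction of $\rho$ to $p$.

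### Previous results

- Ash and Doud [AD1] treated $\sigma\oplus\chi$, with $\sigma$ odd irreducible of dimension two and $\chi$ a character, for $p>3$ and squarefree conductor. In [AD3] they obtained certain further weights, in the lowest alcove and in degree 2, again for squarefree conductor.
- Extending Ash's work on sums of characters [A2], they treated a sum of characters and one further representation, for $p>n+1$ and squarefree conductor [AD2].
- They treated two odd irreducible two-dimensional summands with coprime squarefree conductors [AD4].
- They treated two irreducible summands of equal odd dimension, each attached to homology [AD5]. This requires squarefree conductor, and either small weights or a conjecture on homological degrees that is known in dimension three.

A'Campo, Hevesi, Thorne and Whitmore [AHTW] prove a related Eisenstein functoriality for torsion classes over CM fields, up to bounded nilpotence and bounded $p$-power torsion.

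### New results

**Theorem A.** *Let $p$ be any prime. For $1\le i\le r$ let $\tau_i$ be irreducible of dimension $n_i$ and of type $(N_i,\epsilon_i,\lambda_i)$. Put $n=\sum n_i$, $N=\prod N_i$, $\epsilon=\prod\epsilon_i$ and $m_i=n_{i+1}+\dots+n_r$. Assume:*

- **(R)** *the concatenation $\lambda=(\lambda_1,\dots,\lambda_r)$ is restricted;*
- **(P)** *the element $\epsilon_i(-1)(-1)^{|\lambda_i|}$ of $k$ is the same for all $i$ with $n_i$ odd;*
- **(E)** *if $i\ne j$, $\tau_i\cong\tau_j$ and $\lambda_i=\lambda_j$, then $N_i>1$.*

*Then $\rho=\bigoplus_i\tau_i\otimes\omega^{m_i}$ has type $(N,\epsilon,\lambda)$. If $p>n+1$ and all $n_i\le3$, it has this type in degree $n(n-1)/2$.*

Adding a multiple of $p-1$ to all entries of $\lambda_i$ does not change $F(\lambda_i)$ as a $\mathrm{GL}_{n_i}(\mathbb F_p)$-module. So one can always make the gaps between consecutive blocks of $\lambda$ lie in $[1,p-1]$, and then (R) and (E) hold automatically. Condition (E) matters only for gaps equal to zero, and it cannot be omitted (§6).

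**Corollary B.** *Let $p$ be odd. Let $\rho=\rho_1\oplus\dots\oplus\rho_r$, with each $\rho_i$ irreducible, satisfy strict parity for the block diagonal Levi subgroup with the blocks in this order. If the ADPS conjecture holds for each $\rho_i$, then it holds for $\rho$ and this Levi subgroup. In particular it holds unconditionally, for every $n$ and every conductor, if all $\dim\rho_i\le2$.*

Now let $\rho=\sigma\oplus\chi$ as in [AD1], and let $\omega_2$ be a fundamental character of niveau two. Say that a triple of integers $(u,v\,|\,t)$ *matches* if $0<u-v\le p$, $\chi|_{I_p}=\omega^t$, and
$$\sigma|_{I_p}\sim\begin{pmatrix}\omega^u&*\\0&\omega^v\end{pmatrix}\quad\text{or}\quad\sigma|_{I_p}\sim\omega_2^{u+pv}\oplus\omega_2^{pu+v},\tag{1}$$
with $u-v=p$ in the très ramifié case.

**Theorem C.** *Let $p>3$, and let $\rho=\sigma\oplus\chi$ have any conductor. Let $\lambda=(x-2,y-1,z)$ be restricted. Then $\rho$ has type $(N(\rho),\epsilon(\rho),\lambda)$*

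*(a) in degree 3, if $(x,y|z)$ or $(y,z|x)$ matches;*

*(b) in degree 2, if $x-z\le p$ and $(x,z|y)$ matches;*

*(c) in degree 2, if $x-z>p$, $x-y<p$, $y-z<p$, and one of the following matches:*
$$(x-p+1,z\,|\,y),\quad(x-p,z+1\,|\,y),\quad(z+p,y\,|\,x-p),\quad(y,x-p\,|\,z+p).$$

Part (a) is the main theorem of [AD1] without the squarefree hypothesis, that is, the conjecture stated there for all $p>3$. Part (c) gives new weights in the upper alcove. We do not treat even irreducible summands, or Levi subgroups with interleaved blocks when $n\ge4$.

### Method

We show that the constant term map on Steinberg homology is surjective on the relevant eigenspace, by writing down a right inverse. The right inverse need not commute with Hecke operators.

We use Reeder's restriction map [Re] and the product of Steinberg modules (see [MNP]). Their interaction underlies the Hopf algebras of [AMP] and [BCGP], which inspired §4. Modular symbols were used for sums of characters in [A2, AD2], and splittings of coefficient modules along a Levi subgroup appear in [NT]. Levels with common factors are handled by averaging over a set of cardinality prime to $p$.

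## 2. Marked lattices and duality

Let $E$ be an $n$-dimensional $\mathbb Q$-vector space, and let $G=\mathrm{GL}(E)$ as a discrete group. A *marked lattice* of level $N$ is a lattice $L\subset E$ with a surjection $\varphi:L\to\mathbb Z/N$. Let $F_\lambda(L)$ be the representation $F(\lambda)$ of $\mathrm{GL}(L\otimes k)$; it is functorial for isomorphisms of $L/pL$. Put
$$I=I(E,N,\lambda)=\bigoplus_{(L,\varphi)}F_\lambda(L),$$
with elements written $[L,\varphi,v]$. There are commuting actions of $G$, of $\Delta=(\mathbb Z/N)^\times$, and of Hecke operators for $\ell\nmid pN$:
$$g[L,\varphi,v]=[gL,\varphi g^{-1},gv],\qquad\langle a\rangle[L,\varphi,v]=[L,a^{-1}\varphi,v],$$
$$T_{\ell,j}[L,\varphi,v]=\sum_{L'\supset L,\ L'/L\cong(\mathbb Z/\ell)^j}[L',\varphi,v].$$
In the last formula we identify $L/pNL$ with $L'/pNL'$. The module $I$ is free over $k\Delta$.

Let $\mathbb T$ be the polynomial $k$-algebra on the $T_{\ell,j}$. When levels dividing $N$ appear alongside $N$, we use only the primes $\ell\nmid pN$ for them too. A Galois representation $\tau$ of dimension $n$ unramified outside $pN$ defines a maximal ideal of $\mathbb T$, which determines $\tau$ by Chebotarev and Brauer–Nesbitt. A subscript $\tau$ denotes localization at this ideal.

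Let $C_r$ be the $k$-vector space on the flags $E=\mathcal F_1\supsetneq\dots\supsetneq\mathcal F_{r+1}=0$. The Solomon–Tits theorem gives an exact sequence
$$0\to \mathrm{St}(E)\to C_n\to\dots\to C_2\to C_1=k\to0,\tag{2}$$
and says that the Steinberg module $\mathrm{St}(E)$ is spanned by apartment classes.

A *sign* $\eta$ is one of the $k$-valued characters $1$ and $\mathrm{sgn}=\mathrm{sign}\circ\det$ of $G$. For $R=k\Delta$ or $R=\epsilon$ put $I_R=I\otimes_{k\Delta}R$ and
$$H_j(R,\eta)=H_j(G,\eta\otimes I_R),\qquad S_j(R,\eta)=H_j(G,\mathrm{St}(E)\otimes\eta\otimes I_R).$$
We omit $R$ when $R=k\Delta$.

Take $E=\mathbb Q^n$. Let $\Sigma$ be the semigroup of integral matrices $\gamma$ with determinant prime to $pN$ and first row $\equiv(*,0,\dots,0)\bmod N$. Let $\Gamma=\Sigma\cap\mathrm{GL}_n(\mathbb Z)$. Let $V=F(\lambda)\otimes R$, where $\gamma$ acts on $R$ by $\langle\gamma_{11}\rangle$. Then $I_R$ is induced from the $\Gamma$-module $V$. So for every $kG$-module $A$, Shapiro's lemma gives
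$$H_*(G,A\otimes I_R)=H_*(\Gamma,A\otimes V),$$
and $T_{\ell,j}$ becomes the usual double coset operator. Likewise $H_*(G^+,I_R)=H_*(\Gamma_0(n,N),V)$, where $G^+$ is the subgroup of positive determinant.

The anti-involution $\gamma^*=g_N\,{}^t\gamma\,g_N^{-1}$, with $g_N=\mathrm{diag}(N,1,\dots,1)$, preserves $\Sigma$, the entry $\gamma_{11}$, and the double coset of each $T_{\ell,j}$. It converts our left modules into the right modules of [AD1]. Moreover, the dual of $V$, with action $(\gamma f)(v)=f(\gamma^*v)$, is isomorphic to $V$. Hence
$$H^j(\Gamma,\eta\otimes V)\cong\mathrm{Hom}_k(H_j(R,\eta),k)\quad\text{as $\mathbb T$-modules.}\tag{3}$$
These spaces are finite-dimensional. In particular the homological and cohomological forms of the conjecture agree.

Put $\nu=n(n-1)/2$. Central elements of $G$ act trivially on homology. On $I$, the composite of $T_{\ell,n}$ with the scalar matrix $\ell$ is $\ell^{|\lambda|}\langle\ell\rangle$. So $T_{\ell,n}=\ell^{|\lambda|}\langle\ell\rangle$ on $H_*$ and $S_*$, and likewise for $G^+$. In particular a representation $\tau$ of type $(N,\epsilon,\lambda)$ satisfies
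$$\det\tau=\epsilon\,\omega^{|\lambda|+\nu}.\tag{4}$$

**Lemma 1.** *Let $\tau$ satisfy (4).*

*(a) $H_*(\eta)_\tau$ and $H_*(\epsilon,\eta)_\tau$ are both zero or have the same lowest nonzero degree. The same holds for $S_*$.*

*(b) $\tau$ has type $(N,\epsilon,\lambda)$ if and only if $H_*(\epsilon,\eta)_\tau\neq0$ for some $\eta$. For odd $p$ this holds degree by degree.*

*(c) If $H_*(\epsilon,\eta)\ne0$, then $\eta(-1_E)=\epsilon(-1)(-1)^{|\lambda|}$.*

*Proof.* (a) There is a spectral sequence
$$\mathrm{Tor}_a^{k\Delta}(H_b(\eta)_\tau,\epsilon)\Rightarrow H_{a+b}(\epsilon,\eta)_\tau .$$
By (4) and Dirichlet's theorem, every simple subquotient of the $\Delta$-module $H_b(\eta)_\tau$ is $\epsilon$. If this module is nonzero, it therefore has nonzero $\epsilon$-coinvariants. For the least such $b$ these survive in the spectral sequence. The proof for $S_*$ is the same.

(b) For odd $p$ we have $H_*(G^+,I_\epsilon)=\bigoplus_\eta H_*(\epsilon,\eta)$. For $p=2$, argue as in (a) with the Hochschild–Serre spectral sequence for the 2-group $G/G^+$.

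(c) The central element $-1_E$ acts on $I_\epsilon$ by $\epsilon(-1)(-1)^{|\lambda|}$. ∎

**Lemma 2.** *Put $\eta'=\eta\cdot\mathrm{sgn}^{n-1}$.*

*(a) If $p>n+1$, then $\dim S_j(R,\eta)_\tau=\dim H_{\nu-j}(R,\eta')_\tau$ for all $j\in\mathbb Z$.*

*(b) For any $p$, if $S_*(R,\eta)_\tau\ne0$ then $H_*(R,\eta')_\tau\ne0$.*

*Proof.* We use Borel–Serre duality ([BS]; see [Br, Ch. VIII, X], and [PS] for the sign). The cohomology $H^*(\Gamma,k\Gamma)$ is concentrated in degree $\nu$, where it is $D=\mathrm{St}(E)\otimes\mathrm{sgn}^{n-1}$. For a $k\Gamma$-module $A$ this gives a natural morphism
$$C_{\nu-*}(\Gamma,D\otimes A)\to C^*(\Gamma,A)\tag{5}$$
from chains to cochains in the derived category. It is an isomorphism if $\Gamma$ has no $p$-torsion, or if $A$ is induced from a torsion-free subgroup of finite index. Duality is compatible with restriction, transfer and conjugation in $G$, so for $\Sigma$-modules $A$ it is Hecke equivariant on cohomology. If $p>n+1$ then $\Gamma$ has no $p$-torsion, and (a) follows from (3).

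For (b), let $K\subset\mathrm{GL}_n(\mathbb Z/p^2N)$ be the subgroup with first row $\equiv(*,0,\dots,0)\bmod N$. Then $\Sigma$ acts on $V$ through $K$. Give $A=kK\otimes V$ the commuting actions
$$\gamma(a\otimes v)=\eta'(\gamma)\,\gamma a\otimes v,\qquad \kappa(a\otimes v)=a\kappa^{-1}\otimes\kappa v$$
of $\Sigma$ and $K$. It is free over $kK$, and $A^K\cong A_K\cong\eta'\otimes V$. As a $\Gamma$-module it is induced from the torsion-free principal congruence subgroup of level $p^2N$.

Let $C'$ and $C$ be the two sides of (5), computed with a free resolution of $k$ over $kG$. They are complexes of $\mathbb T[K]$-modules with finite-dimensional total cohomology. By naturality, (5) is an isomorphism in the derived category of $kK$-modules. The localizations $C'_\tau$ and $C_\tau$ are direct summands in that category. The composite $C'_\tau\to C'\to C\to C_\tau$ is an isomorphism, because (5) is Hecke equivariant on cohomology. By Hochschild–Serre, the hypercohomology of $K$ with coefficients in $C_\tau$ is $H^*(\Gamma,\eta'\otimes V)_\tau$, and the hyperhomology is $S_*(R,\eta)_\tau$, up to a shift.

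Suppose $H_*(R,\eta')_\tau=0$. By (3) the hypercohomology vanishes, so the Tate cohomology $\widehat H^j(K,C_\tau)$ vanishes for all large $j$. A bounded complex has, up to a shift, the Tate cohomology of a module. By Benson–Carlson–Robinson [BCR, Thm. 1.1], if the Tate cohomology of a module over a finite group vanishes in sufficiently many consecutive degrees, then it vanishes in all degrees. The norm map from hyperhomology to hypercohomology is therefore an isomorphism, and $S_*(R,\eta)_\tau=0$. ∎

We use two further known results.

**Existence of Galois representations.** Every system of Hecke eigenvalues in $H_j(\eta)$ is attached to an $n$-dimensional Galois representation. This is Scholze's theorem [Sch], after passing to a principal congruence subgroup by Hochschild–Serre. Theorem A uses it only in dimensions less than $\max n_i$. For $\max n_i\le3$, and for Theorem C, only the classical cases of dimension at most two are needed.

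**Serre's conjecture** [KW]. Let $p$ be odd and let $\sigma$ be odd, irreducible and two-dimensional. If $\sigma$ satisfies (1), with the stated conditions on $u-v$, then $\sigma$ has type $(N(\sigma),\epsilon(\sigma),(u-1,v))$. Indeed, $\sigma\omega^{-v}$ has Serre weight $u-v+1$, unless its Serre weight is $2$ and $u-v=p$, in which case one multiplies by the Hasse invariant. Eichler–Shimura for $\Gamma_1(N(\sigma))$, Lemma 1 and a twist then give the assertion.

## 3. Parabolic subgroups

Let $\mathcal F$ be a flag with graded pieces $E_i=\mathcal F_i/\mathcal F_{i+1}$ of dimensions $n_1,\dots,n_r$, so that $\dim\mathcal F_{i+1}=m_i$. Let $P$ be its stabilizer, $U$ the unipotent radical, and $M=\prod\mathrm{GL}(E_i)$. Put $\mathrm{St}(\mathcal F)=\bigotimes\mathrm{St}(E_i)$.

A marked lattice $(L,\varphi)$ determines lattices $L_i\subset E_i$, and integers $1=d_1\mid d_2\mid\dots\mid d_{r+1}=N$ with
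$$\varphi(L\cap\mathcal F_i)=d_i\mathbb Z/N\mathbb Z .$$
Call the tuple of quotients $N_i=d_{i+1}/d_i$ its *shape*. The map $\varphi_i=d_i^{-1}\varphi\bmod N_i$ is a marking of $L_i$ of level $N_i$.

Hecke operators do not change the shape or $L\otimes\mathbb Z_{(p)}$. On formal sums of marked lattices, the map $(L,\varphi)\mapsto(L_i,\varphi_i)_i$ intertwines
$$h_\ell(X)\quad\text{with}\quad\prod_i h_\ell^{(i)}(\ell^{m_i}X),\tag{6}$$
where the superscript refers to $E_i$. By induction it suffices to check this for $r=2$. The number of subspaces of $\ell^{-1}L/L$ with a given $j_1$-dimensional image in $\ell^{-1}L_1/L_1$ and a given $j_2$-dimensional intersection with $\ell^{-1}L_2/L_2$ is $\ell^{j_1(n_2-j_2)}$. Then (6) follows from
$$\tbinom{j_1+j_2}2+j_1(n_2-j_2)=\tbinom{j_1}2+\tbinom{j_2}2+j_1n_2 .$$
We let $\mathbb T$ act on tensor products $\bigotimes I(E_i,N_i,\mu_i)$ through (6).

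**Lemma 3.** *Let $r=2$, and let $I^\circ$ be the summand of $I$ of a given shape $(N_1,N_2)$. Choose a basis adapted to $\mathcal F$, and put $\mathcal H_b=H_b(U(\mathbb Z_{(p)}),F(\lambda))$ and $\mathfrak u=U(\mathbb F_p)\otimes k$.*

*(a) $\mathcal H_b$ is a finite-dimensional $M(\mathbb Z_{(p)})$-module whose composition factors have the form $F(\mu_1)\boxtimes F(\mu_2)$ with $\mu_i$ restricted. In the Grothendieck group of $M(\mathbb F_p)$,*
$$\sum_b(-1)^b[\mathcal H_b]=[F(\lambda)]\cdot\sum_b(-1)^b[\wedge^b\mathfrak u].$$

*(b) $H_b(U,I^\circ)$ has a finite filtration, stable under $M$ and $\mathbb T$, with one graded piece $I(E_1,N_1,\mu_1)\otimes I(E_2,N_2,\mu_2)$ for each composition factor $F(\mu_1)\boxtimes F(\mu_2)$ of $\mathcal H_b$.*

*Proof.* Filter $F(\lambda)$ by $P(\mathbb F_p)$-submodules so that $U(\mathbb F_p)$ acts trivially on the graded pieces. A torsion-free abelian group $\Lambda$ has $H_b(\Lambda,k)=\wedge^b(\Lambda\otimes k)$. This gives (a).

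For (b), let $\xi$ run over the pairs $((L_1,\varphi_1),(L_2,\varphi_2))$ of marked lattices of levels $N_1,N_2$. Put $J=\bigoplus_{\xi,\mathcal L}F_\lambda(\mathcal L)$, where $\mathcal L$ runs over the $\mathbb Z_{(p)}$-lattices in $E$ with graded pieces $L_i\otimes\mathbb Z_{(p)}$. The Hecke operators of $E_1$ and $E_2$ act on $J$ by changing only $\xi$. By (6), the natural $P$-map $I^\circ\to J$ is $\mathbb T$-linear.

Fix $\xi$. The group $U=\mathrm{Hom}(E_1,E_2)$ is transitive on the lattices $L$ with graded pieces $L_1,L_2$, with stabilizer $\mathrm{Hom}(L_1,L_2)$. The markings of $L$ inducing $\varphi_1,\varphi_2$ form a torsor under $\mathrm{Hom}(L_1,\mathbb Z/N_2)$, and the stabilizer acts on them transitively through $\varphi_2$. So $U$ is transitive on the marked lattices over $\xi$, with stabilizer $\Lambda=\mathrm{Hom}(L_1,\ker\varphi_2)$. It is also transitive on the $\mathcal L$, with stabilizer $\Lambda\otimes\mathbb Z_{(p)}$.

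Thus the $\xi$-component of $H_b(U,I^\circ)\to H_b(U,J)$ is
$$H_b(\Lambda,F_\lambda(L))\to H_b(\Lambda\otimes\mathbb Z_{(p)},F_\lambda(L)).$$
This is an isomorphism, since the filtration above reduces it to trivial coefficients. Finally, $H_b(U,J)$ is the sum over $\xi$ of the module $\mathcal H_b$, transported to the pair $(L_i\otimes\mathbb Z_{(p)})_i$. A composition series of $\mathcal H_b$ gives the filtration. ∎

**Lemma 4.** *Let $B=k$ or $B=\mathrm{St}(\mathcal F)$. Then $H_j(P,B\otimes\eta\otimes I)$ is finite-dimensional, and each system of Hecke eigenvalues in it is attached to a direct sum of representations of dimensions $n_1,\dots,n_r$.*

*Proof.* For $B=k$ we induct on $r$. The case $r=1$ is the existence of Galois representations. For $r>1$, the group $P$ is an extension of $\mathrm{GL}(E_1)\times P'$ by $\mathrm{Hom}(E_1,\mathcal F_2)$, where $P'\subset\mathrm{GL}(\mathcal F_2)$ stabilizes a flag with $r-1$ steps. Apply Hochschild–Serre, Lemma 3, the Künneth formula and (6).

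For $B=\mathrm{St}(\mathcal F)$, tensor together the sequences (2) for the $E_i$. This resolves $B$ by finite sums of modules $\mathrm{Ind}_{P''}^Pk$, where $P''$ stabilizes a refinement of $\mathcal F$. Now use the first case. ∎

Let $\tau$ be irreducible. By Lemma 4, $H_*(G,C_r\otimes\eta\otimes I)_\tau=0$ for $r\ge2$. So (2) gives
$$S_j(\eta)_\tau\cong H_{j+n-1}(\eta)_\tau\qquad(j\in\mathbb Z).\tag{7}$$

**Lemma 5.** *Let $\tau$ be irreducible of dimension $n$ and type $(N,\epsilon,\lambda)$. If $n$ is even, let $\eta$ be either sign. If $n$ is odd, let $\eta$ be the sign with $\eta(-1_E)=\epsilon(-1)(-1)^{|\lambda|}$. Then $S_*(\eta)_\tau\ne0$. If $n\le3$ and $p>n+1$, then $S_0(\eta)_\tau\neq0$.*

*Proof.* By Lemma 1 and (7), $S_*(\eta_0)_\tau\ne0$ for some sign $\eta_0$, and $\eta_0=\eta$ if $n$ is odd. If $n$ is even, Lemma 2(b) gives $H_*(\eta_0\,\mathrm{sgn})_\tau\ne0$, so $S_*(\eta_0\,\mathrm{sgn})_\tau\neq0$ by (7).

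Now let $p>n+1$ and $S_j(\eta)_\tau\ne0$. Lemma 2(a) and (7) give $S_{\nu-n+1-j}(\eta')_\tau\ne0$. For $n\le2$ this forces $j=0$. For $n=3$ it says $S_{1-j}(\eta)_\tau\ne0$, and one of the nonnegative integers $j$ and $1-j$ is zero. ∎

## 4. Proof of Theorem A

Write $E=E_1\oplus\dots\oplus E_r$ with $E_i=\mathbb Q^{n_i}$, and put $\mathcal F_i=E_i\oplus\dots\oplus E_r$. Now $M$ is a subgroup of $P$. Put $d_i=N_1\cdots N_{i-1}$, and
$$I=I(E,N,\lambda),\qquad I_i=I(E_i,N_i,\lambda_i),\qquad I_M=\bigotimes_i I_i .$$
By (P) there is a sign $\eta$ of $G$ whose restriction to each $\mathrm{GL}(E_i)$ satisfies the hypothesis of Lemma 5. Put
$$Y=H_*(M,\mathrm{St}(\mathcal F)\otimes\eta\otimes I_M)=\bigotimes_iH_*(\mathrm{GL}(E_i),\mathrm{St}(E_i)\otimes\eta\otimes I_i).$$
Let $Y_\tau$ be the tensor product of the $\tau_i$-parts, and let $e:Y\to Y_\tau$ be the projection. By Lemma 5, $Y_\tau\ne0$. By (6), the only system of eigenvalues of $\mathbb T$ in $Y_\tau$ is that of $\rho$.

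**Proposition 6.** *There is a degree-preserving $\mathbb T$-linear surjection $S_*(\eta)\to Y_\tau$.*

*Proof.* **Step 1: maps of Steinberg modules.** For any flag $\mathcal G$ of $E$, a complete flag refining $\mathcal G$ is a tuple of complete flags in the graded pieces. Discarding the complete flags that do not refine $\mathcal G$ preserves the cycle conditions. It therefore defines a map
$$\delta_{\mathcal G}:\mathrm{St}(E)\to\mathrm{St}(\mathcal G).$$

Given a complete flag in each $E_i$, each $(n_1,\dots,n_r)$-shuffle gives a complete flag of $E$, whose members are direct sums of members of the given flags. Take the signed sum over all shuffles, with sign $+1$ for the one refining $\mathcal F$. This sends the tensor product of the apartment classes of bases of the $E_i$ to the apartment class of the concatenated basis. So it defines an $M$-map
$$\mu:\mathrm{St}(\mathcal F)\to\mathrm{St}(E),\qquad\delta_{\mathcal F}\,\mu=\mathrm{id}.$$
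Since any flag can be split, every $\delta_{\mathcal G}$ is surjective.

Call $\mathcal G$ *split* if each of its members is the direct sum of its intersections with the $E_i$. Let $\mathcal G\cap E_i$ be the induced flag of $E_i$, with repetitions removed. A shuffle of complete flags can refine $\mathcal G$ only if $\mathcal G$ is split and the $i$th flag refines $\mathcal G\cap E_i$ for each $i$. Hence:

$(*)$ The map $\delta_{\mathcal G}\,\mu$ is zero unless $\mathcal G$ is split. If $\mathcal G$ is split, it factors uniquely through the surjection $\bigotimes_i\delta_{\mathcal G\cap E_i}$.

By uniqueness, these factorizations are compatible with the action of $M$.

**Step 2: maps of coefficient modules.** Decompose the algebraic representation $F(\lambda)$ under the torus $\mathbb G_m^r$ of block scalars. The eigenspace of the character $(|\lambda_1|,\dots,|\lambda_r|)$ is $\bigotimes F(\lambda_i)$ [J, II.2.11]. The lower block triangular unipotent group lowers weights, so it acts trivially modulo the sum of the other eigenspaces, and preserves that sum. Thus the projection $v\mapsto\bar v$ onto this eigenspace is equivariant for the lower block triangular group. The inclusion $\iota$ of this eigenspace is equivariant for the block diagonal group.

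Define $\pi:I\to I_M$ as follows. If $(L,\varphi)$ has shape $(N_1,\dots,N_r)$, put
$$\pi[L,\varphi,v]=[(L_i,\varphi_i)_i,\bar v].$$
Otherwise put $\pi[L,\varphi,v]=0$. This map is $P$-equivariant, and it is $\mathbb T$-linear by (6).

Conversely, suppose given marked lattices $(L_i,\varphi_i)$ of levels $N_i$, and put $L=\bigoplus L_i$. Let $\Omega$ be the set of homomorphisms $\varphi:L\to\mathbb Z/N$ such that
$$\varphi|_{L_i}\equiv d_i\varphi_i\pmod{d_{i+1}}\quad\text{for all }i.\tag{8}$$
Descending induction on $i$ gives $\varphi(L\cap\mathcal F_i)=d_i\mathbb Z/N\mathbb Z$. So each $\varphi\in\Omega$ is a marking of shape $(N_1,\dots,N_r)$ that induces the $\varphi_i$. The cardinality $|\Omega|=\prod_i(N/d_{i+1})^{n_i}$ is prime to $p$. Define
$$s[(L_i,\varphi_i)_i,v]=\frac1{|\Omega|}\sum_{\varphi\in\Omega}[L,\varphi,\iota v].$$
Then $s:I_M\to I$ is $M$-equivariant and $\pi s=\mathrm{id}$.

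**Step 3: maps on homology.** The maps $\delta_{\mathcal G}$, for $\mathcal G$ in the $G$-orbit of $\mathcal F$, give a $G$-map
$$\mathrm{St}(E)\to\bigoplus_{\mathcal G}\mathrm{St}(\mathcal G)=\mathrm{Ind}_P^G\,\mathrm{St}(\mathcal F).$$
Shapiro's lemma, followed by $P\to M$ and $\pi$, gives the $\mathbb T$-linear constant term map
$$\Psi:S_*(\eta)\to H_*(P,\mathrm{St}(\mathcal F)\otimes\eta\otimes I)\to Y.$$
The inclusion $M\subset G$, together with $\mu$ and $s$, gives a linear map $\Phi:Y\to S_*(\eta)$. We show that $e\Psi\Phi$ is the identity on $Y_\tau$. Then $e\Psi$ is the required surjection.

The split flags form finitely many $M$-orbits, classified by the numbers $\dim(\mathcal G_j\cap E_i)$. By $(*)$ we have $\Psi\Phi=\sum_O\Theta_O$, where $O$ runs over these orbits inside $G\mathcal F$, and $\Theta_O$ is obtained by keeping only the summands $\mathrm{St}(\mathcal G)$ with $\mathcal G\in O$. The orbit $\{\mathcal F\}$ contributes the identity, since $\delta_{\mathcal F}\mu$ and $\pi s$ are identities. It remains to show that $e\Theta_O$ kills $Y_\tau$ for every other $O$. Fix $\mathcal G\in O$.

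**Step 4: some $\mathcal G\cap E_i$ has at least two steps.** Let $P_i\subset\mathrm{GL}(E_i)$ be the stabilizer of $\mathcal G\cap E_i$. The stabilizer of $\mathcal G$ in $M$ is $\prod P_i$. By $(*)$, $\Theta_O$ factors through
$$Y\to\bigotimes_iH_*(P_i,\mathrm{St}(\mathcal G\cap E_i)\otimes\eta\otimes I_i).$$
This map commutes with the Hecke operators of each $E_i$. For some $i$ the parabolic $P_i$ is proper. Since $\tau_i$ is irreducible, Lemma 4 shows that the $\tau_i$-part of that factor is zero. So $\Theta_O(Y_\tau)=0$.

**Step 5: every $\mathcal G\cap E_i$ has one step.** The flag $\mathcal G$ has $r$ nonzero graded pieces. Hence
$$\mathcal G_j=E_{w(j)}\oplus\dots\oplus E_{w(r)}$$
for a permutation $w\ne1$ with $n_{w(j)}=n_j$. Let $g$ be the block permutation matrix carrying $E_{w(j)}$ to $E_j$, so that $g\mathcal G=\mathcal F$. Then $\Theta_O$ is induced by conjugation by $g$ on $M$ and by the coefficient map
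$$\eta(g)\,(g\,\delta_{\mathcal G}\,\mu)\otimes(\pi gs).$$
Suppose that $e\Theta_O(Y_\tau)\ne0$. We compare Hecke eigenvalues, weights and levels.

*Hecke eigenvalues.* The map $\pi gs$ sends a symbol with lattices $(L_i)_i$ to a combination of symbols with lattices $(gL_{w(j)})_j$. The markings and vectors that occur depend only on the data modulo $pN$. So $\pi gs$ intertwines the Hecke operators of $E_{w(j)}$ with those of $E_j$. Therefore $\tau_{w(j)}\cong\tau_j$ for all $j$.

*Weights.* The vector $g\iota v$ lies in the eigenspace of the character $(|\lambda_{w(1)}|,\dots,|\lambda_{w(r)}|)$. As $\pi gs\neq0$, we get $|\lambda_{w(j)}|=|\lambda_j|$ for all $j$. Two blocks of a nonincreasing sequence with the same length and the same sum are equal. So $\lambda_{w(j)}=\lambda_j$.

*Levels.* Choose $j$ with $i=w(j)<j$. By (E), $N_i>1$. As $\pi gs\ne0$, some $\varphi$ satisfying (8) has shape $(N_1,\dots,N_r)$ with respect to $\mathcal G$. Since $L_i\subset\mathcal G_j$, this gives
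$$\varphi(L_i)\subset d_j\mathbb Z/N\mathbb Z\subset d_{i+1}\mathbb Z/N\mathbb Z .$$
By (8), $\varphi_i=0$. But $\varphi_i$ maps onto $\mathbb Z/N_i\ne0$. This contradiction proves the proposition. ∎

By Proposition 6, $S_*(\eta)_\rho\ne0$. The representation $\rho$ satisfies (4), because the $\tau_i$ do and $\nu=\sum_i\binom{n_i}2+\sum_in_im_i$. Lemma 1(a) gives $S_*(\epsilon,\eta)_\rho\neq0$. Lemma 2(b) gives $H_*(\epsilon,\eta')_\rho\ne0$. By Lemma 1(b), $\rho$ has type $(N,\epsilon,\lambda)$.

If $p>n+1$ and all $n_i\le3$, then $Y_\tau$ is nonzero in degree $0$ by Lemma 5. Hence $S_0(\epsilon,\eta)_\rho\ne0$, and Lemma 2(a) gives $H_\nu(\epsilon,\eta')_\rho\ne0$. This proves Theorem A. ∎

*Proof of Corollary B.* Put $\tau_i=\rho_i\otimes\omega^{-m_i}$. Each $\tau_i$ satisfies strict parity, and the conjecture is invariant under twisting by $\omega$ [ADP, Thm. 3.6]. Conductors and nebentypes are multiplicative in direct sums.

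By [ADP, Def. 2.23], a predicted weight of $\rho$ is obtained modulo $p-1$ by concatenating tuples derived from the $\rho_i$ and subtracting $(n-1,\dots,1,0)$. Modulo $p-1$, this is a concatenation of predicted weights $\lambda_i$ of the $\tau_i$. The conjecture asks for some restricted weight in the given class [ADP, Def. 2.5]. Choose the $\lambda_i$ to be weights in which the $\tau_i$ occur, and shift them so that the gaps lie in $[1,p-1]$. Then (R) and (E) hold.

Let $c$ be complex conjugation. For odd $n_i$, (4) and strict parity give
$$\epsilon_i(-1)(-1)^{|\lambda_i|}=(-1)^{(n_i-1)/2}\det\tau_i(c)=(-1)^{m_i}\operatorname{tr}\rho_i(c).$$
This is the last entry of the alternating matrix conjugate to $\rho(c)$, so it is independent of $i$. Thus (P) holds and Theorem A applies. The last assertion follows from class field theory and Serre's conjecture. ∎

## 5. Proof of Theorem C

For (a), apply Theorem A and Serre's conjecture. If $(x,y|z)$ matches, take $\tau_1=\sigma\omega^{-1}$ of weight $(x-2,y-1)$ and $\tau_2=\chi$ of weight $z$. If $(y,z|x)$ matches, take $\tau_1=\chi\omega^{-2}$ of weight $x-2$ and $\tau_2=\sigma$ of weight $(y-1,z)$. Conditions (P) and (E) are vacuous.

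For (b) and (c), use Lemma 3 with $(n_1,n_2)=(2,1)$ and shape $(N_1,N_2)=(N(\sigma),N(\chi))$. Choose $\eta$ with $\eta(-1_E)=\chi(c)$.

**Step 1: reduction to a composition factor.** Write $W(\mu)$ for the Weyl module of highest weight $\mu$. For $u>v$, let $\langle u,v|t\rangle$ be the class of $W(u-2,v-1)\boxtimes F(t)$ in the Grothendieck group of $M(\mathbb F_p)$. It is irreducible if $u-v\le p$. Put $\langle u,u|t\rangle=0$.

Since $\sigma$ is irreducible, the $\rho$-part of
$$H_*\big(M,\eta\otimes I(E_1,N_1,\mu_1)\otimes I(E_2,N_2,\mu_2)\big)$$
is its $(\sigma\omega^{-1},\chi)$-part. By (7) and Lemma 2(a), it is concentrated in degree 1. By Serre's conjecture, Lemma 5 and (7), it is nonzero if $F(\mu_1)\boxtimes F(\mu_2)$ has class $\langle u,v|t\rangle$ for a matching triple.

Lemma 3(b) and Hochschild–Serre now show that $\dim H_2(P,\eta\otimes I^\circ)_\rho$ is the sum of the dimensions of these $\rho$-parts over the composition factors of $\mathcal H_1$. So if $\mathcal H_1$ has a composition factor given by a matching triple, then
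$$H_2(P,\eta\otimes I)_\rho\ne0.\tag{9}$$

**Step 2: composition factors of $\mathcal H_1$.** The module $\mathcal H_0$ has $\langle x,y|z\rangle$ as a quotient. The module $\mathcal H_2=F(\lambda)^{U(\mathbb F_p)}\otimes\wedge^2\mathfrak u$ has $\langle y,z|x\rangle$ as a submodule. Both facts follow from [J, II.2.11], since $\wedge^2\mathfrak u$ has weight $(-1,-1,2)$. Weyl's character formula gives
$$[W(\lambda)]\cdot\sum_b(-1)^b[\wedge^b\mathfrak u]=\langle x,y|z\rangle-\langle x,z|y\rangle+\langle y,z|x\rangle.\tag{10}$$

We use the known structure of Weyl modules for $\mathrm{GL}_3$ (see [H, §3]). In case (b), $F(\lambda)=W(\lambda)$. Lemma 3(a) and (10) then give $[\mathcal H_1]\ge\langle x,z|y\rangle$, so (9) holds.

In case (c), $[F(\lambda)]=[W(\lambda)]-[W(\lambda')]$, where $\lambda'$ is obtained by replacing $(x,y,z)$ with $(z+p,y,x-p)$. For $\mathrm{GL}_2(\mathbb F_p)$ and $0\le a\le p-3$, comparison of Brauer characters gives
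$$[\mathrm{Sym}^{p+a}]=[\mathrm{Sym}^{a+1}]+[\det\otimes\,\mathrm{Sym}^{a-1}]+[{\det}^{a+1}\otimes\mathrm{Sym}^{p-a-2}],$$
with $\mathrm{Sym}^{-1}=0$. Taking $a=x-z-p-1$, we get
$$\langle x,z|y\rangle=\langle x-p+1,z|y\rangle+\langle x-p,z+1|y\rangle+\langle z+p,x-p|y\rangle .$$
Subtract (10) for $\lambda'$ from (10) for $\lambda$. The terms $\langle z+p,x-p|y\rangle$ cancel, and Lemma 3(a) gives
$$[\mathcal H_1]\ge\langle x-p+1,z|y\rangle+\langle x-p,z+1|y\rangle+\langle z+p,y|x-p\rangle+\langle y,x-p|z+p\rangle .$$
So (9) holds in case (c) too.

**Step 3: from $P$ to $G$.** Since $\rho$ is not a sum of characters, Lemma 4 gives $H_*(G,C_3\otimes\eta\otimes I)_\rho=0$. So (2) yields an exact sequence
$$S_1(\eta)_\rho\to H_2(G,C_2\otimes\eta\otimes I)_\rho\to H_2(\eta)_\rho .$$
The middle term contains the space (9) as a direct summand. The outer terms have equal dimension by Lemma 2(a). Hence $H_2(\eta)_\rho\ne0$.

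By Lemma 1, $\rho$ has type $(N(\rho),\epsilon(\rho),\lambda)$ in some degree at most 2. For $\Gamma_0(3,N)$, eigenclasses in degrees 0 and 1 are attached to sums of characters [A1, Thms. 4.1.4 and 4.1.5]. So the degree is 2. ∎

## 6. Two remarks

**Herzig's weights.** Suppose that $\rho=\sigma\oplus\chi$ is tame at $p$ and sufficiently generic. Herzig's recipe [H, §§6–7] attaches nine weights to $\rho|_{I_p}$. The weight $(x-2,y-1,z)$ is among them when the triple $(x,y,z)$, or in the upper alcove the triple $(z+p,y,x-p)$, has one entry giving $\chi|_{I_p}$ while the other two, $u>v$, give $\sigma|_{I_p}$ as in (1).

All these possibilities are listed in Theorem C except $(x,z|y)$ and $(z+p,x-p|y)$ in the upper alcove. In niveau one, these imply that $(x-p+1,z|y)$ and $(x-p,z+1|y)$ match, respectively. In niveau two they imply the same with the two roles exchanged. So Theorem C gives all nine weights, where [AD1] gave four.

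**Condition (E) cannot be omitted.** Take $(\tau_1,\tau_2,\tau_3)=(\omega^2,1,1)$, $N=1$ and $\lambda=(2,0,0)$. For odd $p$, conditions (R) and (P) hold. But $H^*(\mathrm{SL}_3(\mathbb Z),\mathrm{Sym}^2\mathbb Q^3)=0$ by [BHHM], so $H_*(\mathrm{SL}_3(\mathbb Z),F(\lambda))=0$ for all large $p$.

## References

[A1] A. Ash, *Galois representations attached to mod p cohomology of GL(n,Z)*, Duke Math. J. 65 (1992).

[A2] A. Ash, *Direct sums of mod p characters of Gal(Q̄/Q) and the homology of GL(n,Z)*, Comm. Algebra 41 (2013).

[AD1] A. Ash, D. Doud, *Reducible Galois representations and the homology of GL(3,Z)*, arXiv:1205.3086.

[AD2] A. Ash, D. Doud, *Highly reducible Galois representations attached to the homology of GL(n,Z)*, Proc. Amer. Math. Soc. 143 (2015), 3801–3813.

[AD3] A. Ash, D. Doud, *Relaxation of strict parity for reducible Galois representations attached to the homology of GL(3,Z)*, Int. J. Number Theory 12 (2016).

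[AD4] A. Ash, D. Doud, *Reducible Galois representations and arithmetic homology for GL(4)*, Ann. Math. Blaise Pascal 25 (2018), 207–246.

[AD5] A. Ash, D. Doud, *Sums of Galois representations and arithmetic homology*, Trans. Amer. Math. Soc. 373 (2020), 273–293.

[ADP] A. Ash, D. Doud, D. Pollack, *Galois representations with conjectural connections to arithmetic cohomology*, Duke Math. J. 112 (2002); numbering as in arXiv:math/0102233.

[AHTW] L. A'Campo, B. Hevesi, J. Thorne, D. Whitmore, *Local-global compatibility of automorphic Galois representations over CM fields at p*, arXiv:2607.11763.

[AMP] A. Ash, J. Miller, P. Patzt, *Hopf algebras, Steinberg modules, and the unstable cohomology of SL_n(Z) and GL_n(Z)*, arXiv:2404.13776.

[AS] A. Ash, W. Sinnott, *An analogue of Serre's conjecture for Galois representations and Hecke eigenclasses in the mod p cohomology of GL(n,Z)*, Duke Math. J. 105 (2000).

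[BCGP] F. Brown, M. Chan, S. Galatius, S. Payne, *Hopf algebras in the cohomology of A_g, GL_n(Z), and SL_n(Z)*, arXiv:2405.11528.

[BCR] D. Benson, J. Carlson, G. Robinson, *On the vanishing of group cohomology*, J. Algebra 131 (1990), 40–73.

[BHHM] J. Bajpai, G. Harder, I. Horozov, M. Moya Giusti, *Boundary and Eisenstein cohomology of SL_3(Z)*, arXiv:1812.03734.

[Br] K. Brown, *Cohomology of Groups*, Springer, 1982.

[BS] A. Borel, J.-P. Serre, *Corners and arithmetic groups*, Comment. Math. Helv. 48 (1973).

[H] F. Herzig, *The weight in a Serre-type conjecture for tame n-dimensional Galois representations*, Duke Math. J. 149 (2009).

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[KW] C. Khare, J.-P. Wintenberger, *Serre's modularity conjecture (I), (II)*, and M. Kisin, *Modularity of 2-adic Barsotti–Tate representations*, Invent. Math. 178 (2009).

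[MNP] J. Miller, R. Nagpal, P. Patzt, *Stability in the high-dimensional cohomology of congruence subgroups*, Compos. Math. 156 (2020), 822–861.

[NT] J. Newton, J. Thorne, *Torsion Galois representations over CM fields and Hecke algebras in the derived category*, Forum Math. Sigma 4 (2016).

[PS] A. Putman, D. Studenmund, *The dualizing module and top-dimensional cohomology group of GL_n(O)*, Math. Z. 300 (2022).

[Re] M. Reeder, *The Steinberg module and the cohomology of arithmetic groups*, J. Algebra 141 (1991).

[Sch] P. Scholze, *On torsion in the cohomology of locally symmetric varieties*, Ann. of Math. 182 (2015).
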